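# Sharp and uniform asymptotics for Gowers norms on discrete cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t_{k,n}$ be the least $t$ such that $\|1_A\|_{U^k}^{2^k}\le |A|^t$ for all $d$ and all $A\subseteq\{0,\dots,n-1\}^d$. For every fixed $k\ge2$ we determine $(k+1-t_{k,n})^{-1}$ up to an additive error $o(1)$ as $n\to\infty$. This closes the gap in a theorem of Beker, Crmarić and Kovač. It also gives two further terms, which are new even for the additive energy ($k=2$). We then prove an asymptotic formula for $t_{k,n}$ that is uniform in $k$. Finally, for fixed $n$ and $k\to\infty$, we reduce the known error $o(1)$ to $O(k^{-2}\log k)$.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$. For finite $A\subset\mathbb Z^d$, let $P_k(A)=\|1_A\|_{U^k}^{2^k}$ be the number of tuples $(x,h_1,\dots,h_k)$ with $x+\sum_i\omega_ih_i\in A$ for all $\omega\in\{0,1\}^k$. For $k,n\ge2$, let $t_{k,n}$ be the least $t$ such that $P_k(A)\le|A|^t$ for all $d$ and all $A\subseteq[n]^d$. By [BCK, Proposition 2], $2^k/t_{k,n}$ is the largest $p$ such that $\|f\|_{U^k}\le\|f\|_{\ell^p}$ for all $d$ and all $f$ supported in $[n]^d$.

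Logarithms and entropies are to base $e$ unless a base is shown. Let $H_m$ be the entropy of the binomial law $B(m,1/2)$, and put
$$c_k=\frac{k+1}2\log(k+1)-k\log2 .$$

### Previous results

Beker, Crmarić and Kovač [BCK] proved that $t_{k,2}=\log_2(2k+2)$, extending a theorem of Kane and Tao [KT]. They also proved that, for an absolute constant $c>0$,
$$k+1-\frac{c_k+o(1)}{\log n}\le t_{k,n}\le k+1-\frac c{\log n}\qquad(k\text{ fixed},\ n\to\infty),\tag{1.1}$$
$$t_{k,n}=\frac{(n-1)\log(2k)-\log(n-1)!}{H_{n-1}}+o(1)\qquad(n\text{ fixed},\ k\to\infty).\tag{1.2}$$

The case $k=2$ of (1.1) is due to Shao [S], who conjectured that the lower bound is sharp. Shao and Sun [SS] recently proved this conjecture, that is, $t_{2,n}=3-(c_2+o(1))/\log n$. They also proved its analogue for $m$-fold additive energies, which form a different family from the $P_k$. Kovač and Rogers [KR] extended (1.1) and (1.2) to $L^p$ variants of the Gowers norms, with the same gap and the same error term. To my knowledge, (1.1) for $k\ge3$ and (1.2) have not been improved.

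### New results

**Theorem 1.** For every fixed $k\ge2$, as $n\to\infty$,
$$t_{k,n}=k+1-\frac{c_k}{\log n-\frac12\log\log\log n+\frac12\log\frac{\pi e}4+O_k\!\left(\frac{\log\log\log n}{\log\log n}\right)} .$$

In particular, the lower bound in (1.1) is sharp for every $k$. The second and third terms of the denominator are new also for $k=2$.

The next theorem allows $k$ to vary arbitrarily with $n$. Put
$$P_{k,n}=P_k([n])=\sum_{l\ge0}2^l\binom kl\binom n{l+1},\qquad D_{k,n}=\log n-\tfrac12\log\min(k,n).$$

**Theorem 2.** There are absolute constants $C,n_0$ such that, for all $n\ge n_0$ and all $k\ge2$,
$$\frac{\log P_{k,n}}{D_{k,n}+C}\le t_{k,n}\le\frac{\log P_{k,n}}{D_{k,n}-C\log\log n}.$$
Hence $t_{k,n}\sim(\log P_{k,n})/D_{k,n}$ as $n\to\infty$, uniformly in $k$.

For example, $t_{n,n}\sim4\log(1+\sqrt2)\,n/\log n$. If $n=k^{\theta+o(1)}$ with $\theta>1$ fixed, then $t_{k,n}\sim\frac{2\theta-2}{2\theta-1}k$.

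**Theorem 3.** Fix $n\ge3$ and put $m=n-1$. Define
$$d_m=2^{1-m}\sum_{j=1}^{m-1}\binom{m-2}{j-1}\log\Big(1+\frac1j\Big),\qquad \alpha=\frac{md_m}{H_m},\qquad \rho_k=\Big(\frac{(2k)^m}{m!}\Big)^{\alpha/m}.$$
Then $0<\alpha<1$ and, as $k\to\infty$,
$$H_m\,t_{k,n}=\log\Big(2^m\binom{k+1}m\Big)+\binom m2\Big(\frac1{k\rho_k}+\frac{\rho_k}{2k^2}\Big)+O_n\Big(\frac{\log k}{k^2}\Big).$$

For the ternary cube this reads
$$t_{k,3}=\tfrac23\log_2\big(2k(k+1)\big)+\frac{2^{1/3}k^{-4/3}+2^{2/3}k^{-5/3}}{3\log2}+O(k^{-2}\log k).$$

Theorem 1 is proved in Sections 3–5, Theorem 2 in Section 6, and Theorem 3 in Section 7.

## 2. Notation

A *cube* is a tuple $Q=(x,h)\in\mathbb Z\times\mathbb Z^k$. Its *steps* are the $h_i$, and its *vertices* are $Q_\omega=x+\omega\cdot h$ for $\omega\in\{0,1\}^k$. Let $l(Q)$ be the number of nonzero steps, and call $Q$ *constant* if $l(Q)=0$.

A cube with all vertices in $[n]$ and $l(Q)=l$ is determined by the positions and signs of its nonzero steps, their absolute values $g_1,\dots,g_l$, and the numbers
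$$g_0=1+\min_\omega Q_\omega,\qquad g_{l+1}=n-\max_\omega Q_\omega .$$
Here $(g_0,\dots,g_{l+1})$ is an arbitrary composition of $n+1$ into positive parts. So there are $2^l\binom kl\binom n{l+1}$ such cubes.

For finitely supported $F:\mathbb Z\to[0,\infty)$, put
$$\Lambda_k(F)=\sum_Q\prod_\omega F(Q_\omega)^{2^{-k}}=\big\|F^{2^{-k}}\big\|_{U^k}^{2^k},\qquad N_s(F)=\Big(\sum_xF(x)^{1/s}\Big)^s .$$
By [BCK, Proposition 2], $t\ge t_{k,n}$ if and only if $\Lambda_k(F)\le N_t(F)$ for all $F$ supported in $[n]$. By homogeneity,
$$t\ge t_{k,n}\iff\Lambda_k(\mu^t)\le1\text{ for every probability vector }\mu\text{ on }[n].\tag{2.1}$$

We write $H$ for both Shannon and differential entropy, and $\mathrm{KL}$ for relative entropy. Let $q_Q$ be the law of $Q_\omega$ for uniformly random $\omega$, and let $H(Q)=H(q_Q)$. Then
$$\Lambda_k(\mu^t)=\sum_Qw_\mu(Q)^t,\qquad w_\mu(Q):=\prod_\omega\mu(Q_\omega)^{2^{-k}}=e^{-H(Q)-\mathrm{KL}(q_Q\|\mu)}\le e^{-H(Q)}.\tag{2.2}$$
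Put $v(\mu)=\max_{x\ne y}\mu(x)\mu(y)$. Pairing vertices along a nonzero step gives the first of the following inequalities, and expanding $(\sum\mu)^2$ gives the second:
$$w_\mu(Q)^2\le v(\mu)\quad(Q\text{ nonconstant}),\qquad\sum_x\mu(x)^2+v(\mu)\le1.\tag{2.3}$$

## 3. Compactly supported near-extremizers of Young's inequality

Fix $r>1$ and put $a=(r+1)/(2r)$. For a probability density $\nu$ on $\mathbb R$, the sharp Young inequality [Be, BL] states that
$$J_r(\nu):=\int_{\mathbb R}(\nu^a*\nu^a)^r\le B_r:=\frac{2r^{r/2}}{(r+1)^{(r+1)/2}} .\tag{3.1}$$

The next proposition is the source of the lower-order terms in Theorem 1. Its proof tracks the losses in Barthe's transport proof [Ba] of (3.1). That general strategy appears in other stability problems, for instance in [BH].

**Proposition 4.** Let $\nu$ be a bounded even probability density, supported in $[-\ell/2,\ell/2]$ and nonincreasing on $[0,\infty)$. If $L$ is large in terms of $r$ and $J_r(\nu)>(1-e^{-L})B_r$, then
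$$H(\nu)\le\log\ell-\tfrac12\log L+\tfrac12\log\tfrac{\pi e}4+O_r\Big(\frac{\log L}L\Big).$$

*Proof.* Implied constants depend only on $r$. Since $J_r$ is dilation invariant, we may take $\ell=1$. Both $J_r$ and $H$ are continuous under bounded a.e. convergence of densities on $[-\frac12,\frac12]$. So we may also assume that $\nu$ is continuous and positive on this interval.

*Step 1: transport.* Put $b=1-1/r$, $\xi=(r+1)^{-1/2}$ and $\zeta=(r/(r+1))^{1/2}$. Let
$$u_1=(\xi,\zeta),\quad u_2=(\xi,-\zeta),\quad u_3=(1,0),\qquad(a_1,a_2,a_3)=(a,a,b).$$
The $u_j$ are unit vectors, $\sum a_j=2$, and $\sum a_j\,u_j\otimes u_j$ is the identity.

Define probability densities $\nu_1=\nu_2=\nu$ and $\nu_3(s)=2\xi\,(\nu^a*\nu^a)(2\xi s)^r/J_r(\nu)$. Let $\Omega=\{x\in\mathbb R^2:|x\cdot u_1|,|x\cdot u_2|<\frac12\}$. Changing variables to $x\cdot u_1$ and $x\cdot u_2$, whose sum is $2\xi\,x\cdot u_3$, gives
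$$\int_\Omega\prod_j\nu_j(x\cdot u_j)^{a_j}\,dx=\frac{(2\xi)^b}{2\xi\zeta}J_r(\nu)^{1/r}=\Big(\frac{J_r(\nu)}{B_r}\Big)^{1/r}>1-e^{-L}.\tag{3.2}$$

Let $\gamma$ be the standard Gaussian density. Let $T_j$ be the increasing $C^1$ bijection from the interior of the support of $\nu_j$ onto $\mathbb R$ with $\nu_j=\gamma(T_j)T_j'$. Put $S=T_1^{-1}$ and
$$\phi(y)=\log S'(y)=\log\gamma(y)-\log\nu(S(y)).$$
Then $\phi$ is even, $\phi(y)+y^2/2$ is nondecreasing for $y\ge0$, and
$$\int e^\phi=1,\qquad H(\nu)=\tfrac12\log(2\pi e)+\int\phi\gamma.\tag{3.3}$$

For $x\in\Omega$ write $y_j=T_j(x\cdot u_j)$, $\lambda_j=T_j'(x\cdot u_j)$ and $\Theta(x)=\sum a_jy_ju_j$. The matrix $D\Theta=\sum a_j\lambda_j\,u_j\otimes u_j$ is positive definite and $\Omega$ is convex, so $\Theta$ is injective. We have
$$\sum a_jy_j^2=|\Theta|^2+\sum a_j(y_j-\Theta\cdot u_j)^2 .$$
Also $\lambda_j=e^{-\phi(y_j)}$ for $j=1,2$, so the weighted AM–GM inequality gives
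$$\det D\Theta=(1-b)\lambda_1\lambda_2+b\,\frac{\lambda_1+\lambda_2}2\lambda_3\ge\Big(\cosh\frac{\phi(y_1)-\phi(y_2)}2\Big)^b\prod_j\lambda_j^{a_j}.$$
Define
$$E(x)=\tfrac12\sum a_j(y_j-\Theta\cdot u_j)^2+b\log\cosh\frac{\phi(y_1)-\phi(y_2)}2\ \ge0 .$$
Let $\gamma_2$ be the standard Gaussian measure on $\mathbb R^2$. Substituting $\nu_j(x\cdot u_j)=\gamma(y_j)\lambda_j$ into (3.2) yields
$$1-e^{-L}\le\int_{\Theta(\Omega)}e^{-E(\Theta^{-1}z)}\,d\gamma_2(z).\tag{3.4}$$

*Step 2: points of small loss are dense in a large disc.* Put $\eta=L^{-2}$ and define $R>0$ by $R^2/2=L-9\log L$. Choose $c=c(r)>0$ so small that $E(x)\le c\eta^2$ forces $|y_j-\Theta\cdot u_j|\le\eta$ and $|\phi(y_1)-\phi(y_2)|\le\eta$.

By (3.4), the complement of $\Theta(\{E\le c\eta^2\})$ has Gaussian measure $O(L^4e^{-L})$. A disc of radius $\eta$ centred at a point $z$ with $|z|\le R+1/R$ has measure $\gg\eta^2e^{-R^2/2}=L^5e^{-L}$. So every such disc meets $\Theta(\{E\le c\eta^2\})$. Thus, whenever $|z|\le R+1/R$, there are $y_1,y_2$ with
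$$|y_1-z\cdot u_1|\le2\eta,\qquad|y_2-z\cdot u_2|\le2\eta,\qquad|\phi(y_1)-\phi(y_2)|\le\eta.\tag{3.5}$$

*Step 3: $\phi$ is almost constant.* Let $\mathcal E=\{(z\cdot u_1,-z\cdot u_2):|z|\le R\}$. Suppose that $(s,s')\in\mathcal E$, $s\ge0$ and $s'\ge4\eta$. Move the corresponding $z$ by $O(\eta)$ so that it corresponds to $(s+2\eta,s'-2\eta)$, and apply (3.5). We get $y_1\in[s,s+4\eta]$ and $-y_2\in[s'-4\eta,s']$. The evenness of $\phi$ and the monotonicity of $\phi(y)+y^2/2$ give $\phi(s)\le\phi(y_1)+O(R\eta)$ and $\phi(y_2)\le\phi(s')+O(R\eta)$. Hence
$$\phi(s)\le\phi(s')+O(R\eta).\tag{3.6}$$

Let $\kappa=-u_1\cdot u_2=(r-1)/(r+1)\in(0,1)$. For $0\le s\le R$, the set $\mathcal E$ contains $(s,\kappa s)$ and $(\kappa s,s)$: take $z=su_1$ and $z=-su_2$. Since $R$ is large, it also contains $[0,1]^2$.

Given any $s\in[0,R]$ and $s'\in[4\eta,R]$, let $i,j\ge0$ be minimal with $\kappa^is\le1$ and $\kappa^js'\le1$. In the sequence
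$$s,\ \kappa s,\ \dots,\ \kappa^is,\ \kappa^js',\ \dots,\ \kappa s',\ s'$$
all terms after the first are at least $4\eta$, so (3.6) applies to each consecutive pair. There are $O(\log R)$ pairs, and $R\eta\log R=O(1/L)$. Therefore $\phi(s)\le\phi(s')+O(1/L)$. Exponentiating, integrating over $4\eta\le|s'|\le R$ and using $\int e^\phi=1$, we obtain
$$\phi(s)\le-\log(2R)+O(1/L)\qquad(|s|\le R).$$

Finally, $\int_{|y|>R}\phi\gamma\le\gamma(R)\int e^\phi=\gamma(R)$. Both $\gamma(R)$ and $\int_{|y|>R}\gamma$ are $O(L^9e^{-L})$. So (3.3) gives
$$H(\nu)\le\tfrac12\log(2\pi e)-\log(2R)+O(1/L).$$
Since $\log(2R)=\frac12\log(8L)+O(L^{-1}\log L)$, the proposition follows. ∎

## 4. From the integers to the line

Put $A_k=e^{-c_k}=2^k(k+1)^{-(k+1)/2}$. Then $A_1=1$, and $A_k=A_{k-1}B_k<1$ for $k\ge2$.

The next lemma is a discrete form of the recursion used by Eisner and Tao [ET] on $\mathbb R$. Rearranging and then passing to step functions is also a step in [SS].

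For finitely supported $g\ge0$ on $\mathbb Z$, let $g^+$ be obtained by placing the values of $g$ in nonincreasing order at $0,1,-1,2,-2,\dots$. We use the Hardy–Littlewood rearrangement inequality [HLP, Theorem 373] in the following form. If $\psi\ge0$ is finitely supported, even and maximal at $0$, then
$$\sum_{x,y}g(x)g(y)\psi(x-y)\le\sum_{x,y}g^+(x)g^+(y)\psi^+(x-y).\tag{4.1}$$

**Lemma 5.** Let $k\ge2$, and let $F\ge0$ be finitely supported and not identically zero. Let $p$ be the probability vector proportional to $F^{1/(k+1)}$. Let $\nu$ be the symmetric decreasing rearrangement of the density $x\mapsto p(\lfloor x\rfloor)$. Then $\Lambda_k(F)\le N_{k+1}(F)$, and
$$\Lambda_k(F)\le A_k\frac{J_k(\nu)}{B_k}N_{k+1}(F)+(k-1)N_k(F).\tag{4.2}$$
In particular, by (3.1),
$$\Lambda_k(F)\le A_kN_{k+1}(F)+(k-1)N_k(F).\tag{4.3}$$

*Proof.* Put $F_h(x)=\sqrt{F(x)F(x+h)}$. Then $\Lambda_1=N_2$ and $\Lambda_k(F)=\sum_h\Lambda_{k-1}(F_h)$. For $r\ge1$, let $g=F^{1/(2r)}$ and $\tilde g(x)=g(-x)$. Young's inequality on $\mathbb Z$ gives
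$$\sum_hN_r(F_h)=\|g*\tilde g\|_r^r\le N_{r+1}(F).\tag{4.4}$$
The well-known bound $\Lambda_k\le N_{k+1}$ follows by induction.

We now refine (4.4) for $r=k$. Let $U=g*\tilde g$ and $V=g^+*\widetilde{g^+}$. The function $U$ is even and maximal at $0$. So (4.1) with $\psi=U^{k-1}$, followed by Hölder's inequality, gives $\|U\|_k\le\|V\|_k$.

The function $g^+$ is a positive combination of indicators of integer intervals centred at $0$ or $\frac12$. For two such intervals $I,I'$, the number $|I\cap(I'+h)|$ is nonincreasing in the integer $h\ge0$. Hence the even function $V$ is nonincreasing for $h\ge0$.

Let $G(x)=g^+(\lfloor x\rfloor)$. Then $G*\tilde G$ is the piecewise linear interpolant of $V$. Using the monotonicity of $V$ and then Riesz's rearrangement inequality, we get
$$\sum_{h\ne0}V(h)^k\le\int_{\mathbb R}(G*\tilde G)^k\le\int_{\mathbb R}(G^**G^*)^k=J_k(\nu)N_{k+1}(F),$$
where $G^*$ is the symmetric decreasing rearrangement of $G$. Since $V(0)^k=N_k(F)$, we conclude that
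$$\sum_hN_k(F_h)\le J_k(\nu)N_{k+1}(F)+N_k(F).\tag{4.5}$$

Inequality (4.3) holds for $k=1$. Assume it for $k-1$, apply it to each $F_h$, and sum using (4.4) and (4.5). This gives
$$\Lambda_k(F)\le A_{k-1}J_k(\nu)N_{k+1}(F)+(A_{k-1}+k-2)N_k(F),$$
which implies (4.2) and (4.3) for $k$. ∎

The error term $N_k$ is negligible for extremizers, because they have no large atoms.

**Lemma 6.** Fix $k\ge2$. Let $n$ run through an infinite set, and let $t=k+1-\varepsilon$ with $0<\varepsilon=\varepsilon_n=O(1/\log n)$. Suppose that $\mu=\mu_n$ maximizes $\Lambda_k(\mu^t)$ among probability vectors on $[n]$, and that the maximum exceeds $1$. Then there is $c>0$ such that $\max\mu\le n^{-c}$ for all large $n$ in the set.

*Proof.* Write $M=\max\mu=\mu(x_0)$. If the conclusion fails, then $M^\varepsilon\to1$ along a subsequence, to which we pass.

The ratio $\Lambda_k(\mu^t)/(\sum\mu)^t$ is stationary in the variable $\mu(x_0)$. Hence
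$$M\Lambda_k(\mu^t)=2^{-k}\sum_\omega\ \sum_{Q:\,Q_\omega=x_0}w_\mu(Q)^t .$$
The reflections $(x,h_i)\mapsto(x+h_i,-h_i)$ show that the inner sum does not depend on $\omega$. With $f=\mu^{t/2^k}$, it follows that
$$M\le M^{t/2^k}\sum_{h\in\mathbb Z^k}\prod_{\omega\ne0}f(x_0+\omega\cdot h).$$

Each nonzero $\omega$ lies in a proportion $k/(2^k-1)$ of the bases $\mathcal B$ of $\mathbb F_2^k$. So the last product is the geometric mean, over $\mathcal B$, of $\prod_{\omega\in\mathcal B}f(x_0+\omega\cdot h)^{(2^k-1)/k}$. Each map $h\mapsto(\omega\cdot h)_{\omega\in\mathcal B}$ has odd determinant and is therefore injective on $\mathbb Z^k$. By AM–GM, the sum over $h$ is at most $(\sum\mu^s)^k$, where $s=t(1-2^{-k})/k$. Since $t/2^k+k(s-1)=1-\varepsilon$, we obtain
$$M^\varepsilon\le Z^k,\qquad Z:=\sum_x\mu(x)\Big(\frac{\mu(x)}M\Big)^{s-1}.\tag{4.6}$$

As $2^k>k+1$, the exponent $s$ tends to a limit greater than $1$. Thus $Z\le1$ for large $n$, and (4.6) gives $Z\to1$. Consequently, if $\delta_n\to0$ slowly enough, the set $W=\{\mu\ge(1-\delta_n)M\}$ satisfies $\mu(W)\to1$ and $M|W|\to1$. By Lemma 5 and Hölder's inequality,
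$$\Lambda_k(\mu^t1_{W^c})\le N_{k+1}(\mu^t1_{W^c})\le n^\varepsilon\mu(W^c)^t\to0 .$$
The triangle inequality for the $U^k$ norm now gives
$$1-o(1)\le\Lambda_k(\mu^t1_W)\le M^tP_k(W)=(1+o(1))\frac{P_k(W)}{|W|^{k+1}}.$$

If $|W|\ge2$, then $P_k(W)\le|W|^{k+1}-1$. Indeed, a cube is determined by $x,x+h_1,\dots,x+h_k$, and the choice $x=\min W$, $x+h_1=\dots=x+h_k=\max W$ does not give a cube in $W$. Also, (4.3) gives $P_k(W)/|W|^{k+1}\le A_k+k/|W|$. Together these bound the ratio away from $1$ for all $|W|\ge2$. Hence $|W|=1$ for large $n$, and $M\to1$.

Write $M=1-\theta$. Then $\theta>0$, since a point mass has $\Lambda_k=1$. For large $n$,
$$Z\le1-\theta+\theta(\theta/M)^{s-1}\le1-\theta/2,\qquad M^\varepsilon\ge1-2\varepsilon\theta .$$
This contradicts (4.6), since $\varepsilon\to0$. ∎

## 5. Proof of Theorem 1

Implied constants may depend on $k$. Put
$$\mathcal L=\log n-\tfrac12\log\log\log n+\tfrac12\log\tfrac{\pi e}4,\qquad e_n=\frac{\log\log\log n}{\log\log n}.$$

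### Upper bound

Let $\varepsilon=c_k/(\mathcal L+Ke_n)$ and $t=k+1-\varepsilon$, where the constant $K>0$ will be chosen below. Suppose that $t_{k,n}>t$ for infinitely many $n$. By (2.1), for these $n$ there is a maximizer $\mu$ as in Lemma 6. Put $F=\mu^t$ and define $p,\nu$ as in Lemma 5. Then $\nu$ is supported in $[-n/2,n/2]$, and $H(\nu)=H(p)\le\log n$.

By Lemma 6, $N_k(F)\le(\max\mu)^{1-\varepsilon}\le n^{-c/2}$ for large $n$. Since $\sum\mu=1$, Jensen's inequality gives
$$N_{k+1}(F)=\Big(\sum_xp(x)^{1+\varepsilon/t}\Big)^{-t}\le e^{\varepsilon H(p)} .$$
As $\Lambda_k(F)>1$, inequality (4.2) yields
$$1-kn^{-c/2}\le\frac{J_k(\nu)}{B_k}\exp\big(\varepsilon H(\nu)-c_k\big).\tag{5.1}$$

We use (5.1) twice. First, $\varepsilon H(\nu)-c_k\le\varepsilon\log n-c_k=O(\log\log\log n/\log n)$. So for large $n$,
$$\frac{J_k(\nu)}{B_k}>1-\frac{\log\log n}{\log n}.$$
Proposition 4, with $r=k$, $\ell=n$ and $L=\log\log n-\log\log\log n$, gives $H(\nu)\le\mathcal L+K_0e_n$. Here $K_0>0$ depends only on $k$.

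Second, (5.1) and $J_k(\nu)\le B_k$ give
$$H(\nu)\ge\frac{c_k}\varepsilon-O(n^{-c/2}\log n)=\mathcal L+(K-o(1))e_n .$$
For $K=K_0+1$ these bounds are contradictory. Hence $t_{k,n}\le k+1-c_k/(\mathcal L+Ke_n)$ for all large $n$.

### Lower bound

As in [S] and [BCK] we test a truncated Gaussian, now with an optimized width. Define $R>0$ by $R^2/2=\log\log n+\log\log\log n$, and let $\sigma=(n-1)/(2R)$. Let $g$ be the Gaussian density with mean $(n-1)/2$ and variance $\sigma^2$. Put $F=g^{k+1}1_{[n]}$.

For a real cube $(x,h)\in\mathbb R^{k+1}$, put $y_0=x+\frac12\sum h_i-\frac{n-1}2$ and $y_i=h_i/2$. Its vertices are $\frac{n-1}2+y_0\pm y_1\pm\dots\pm y_k$, so
$$\prod_\omega g(x+\omega\cdot h)^{(k+1)/2^k}=(2\pi\sigma^2)^{-(k+1)/2}\exp\Big(-\frac{(k+1)|y|^2}{2\sigma^2}\Big).$$
Since $dx\,dh=2^kdy$, this function has integral $A_k$. Under the corresponding probability measure, every vertex has density $g$.

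Rounding down the coordinates of $(x,h)$ moves each vertex by at most $k+1$. Also $|(\log g)'|=O(R^2/n)$ on $[0,n]$. Comparing $\Lambda_k(F)$ with the integral over real cubes with all vertices in $[k+1,n-k-2]$, and using a union bound over the vertices, we get
$$\Lambda_k(F)\ge A_k\big(1-O(e^{-R^2/2})\big).$$

Write $t=t_{k,n}=k+1-\varepsilon$, so that $\varepsilon>0$ by the upper bound. A similar comparison of a sum with an integral gives
$$N_t(F)\le e^{O(R^2/n)}\Big(\int g^{(k+1)/t}\Big)^t=e^{O(R^2/n)}(2\pi\sigma^2)^{-\varepsilon/2}\Big(1+\frac\varepsilon t\Big)^{-t/2}.$$
The inequality $\Lambda_k(F)\le N_t(F)$ first shows that $\varepsilon=O(1/\log n)$. It then shows that
$$\frac\varepsilon2\log(2\pi e\sigma^2)\le c_k+O\Big(\frac1{\log n\,\log\log n}\Big).$$
Since $\frac12\log(2\pi e\sigma^2)=\mathcal L+O(e_n)$, we get $c_k/\varepsilon\ge\mathcal L-O(e_n)$. This completes the proof of Theorem 1. ∎

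## 6. Proof of Theorem 2

In this section all implied constants are absolute, $n$ is large, and all cubes lie in $[n]$. Write $P=P_{k,n}$ and $D=D_{k,n}$, so that $\frac12\log n\le D\le\log n$.

### Lower bound

Let $Q$ be a uniformly random cube, let $X=Q_\omega$ for an independent uniform $\omega$, and let $\mu$ be the law of $X$. For $t=t_{k,n}$, Jensen's inequality gives
$$1\ge\Lambda_k(\mu^t)\ge P\exp\big(t\,\mathbb E\log w_\mu(Q)\big)=Pe^{-tH(X)}.$$
So it suffices to prove $H(X)\le D+O(1)$.

In the notation of Section 2, $X-\frac{n-1}2=\frac12(g_0-g_{l+1}\pm g_1\pm\dots\pm g_l)$, with independent uniform signs. Given $l=l(Q)$, the composition $(g_i)$ is uniform, and therefore
$$\mathbb E[g_i^2\mid l]\le2\,\mathbb E\Big[\binom{g_i+1}2\,\Big|\,l\Big]=\frac{2\binom{n+2}{l+3}}{\binom n{l+1}}=\frac{2(n+1)(n+2)}{(l+2)(l+3)} .$$
Hence $\operatorname{Var}X\ll n^2\,\mathbb E\frac1{l+3}$.

Let $q=\min(k,n)$. For $0\le j\le(q-3)/2$,
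$$\frac{\mathbb P(l=j+1)}{\mathbb P(l=j)}=\frac{2(k-j)(n-j-1)}{(j+1)(j+2)}\ge2 .$$
Thus $\mathbb P(l\le q/4)\ll2^{-q/4}$, and so $\operatorname{Var}X\ll n^2/q$. The standard bound $H(X)\le\frac12\log\big(2\pi e(\operatorname{Var}X+\frac1{12})\big)$ for integer-valued $X$ now gives $H(X)\le D+O(1)$.

### Counting cubes of small entropy

Let $\mathcal N(u)$ be the number of cubes with $H(Q)\le u$. The next lemma is an entropic counting form of the inverse Littlewood–Offord theorem, in the spirit of [NV]. Its proof combines a greedy selection of the kind used in [KW] with the sumset argument of Halász [H].

**Lemma 7.** Suppose that $\log^{10}n\le k\le n$, and put $\lambda=100k^{-1/2}\log^3n$. Then for $u\ge0$,
$$\log\mathcal N(u)\le\Psi(u):=\log n+\frac{3ku}{\log^3n}+k\log(1+\lambda e^u).$$

*Proof.* Let $Q=(x,h)$ satisfy $H(Q)\le u$. Put $\beta=k^{-1}\log^4n$, and for $I\subseteq\{1,\dots,k\}$ put $Y_I=\sum_{i\in I}\omega_ih_i$.

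Start with $I=\emptyset$. As long as some index increases $H(Y_I)$ by more than $\beta$, add it to $I$. Since $H(Y_I)\le H(Q)$, the process stops with $|I|\le u/\beta$. The number of possible pairs $(I,(h_i)_{i\in I})$ is therefore at most $(2nk)^{u/\beta}\le\exp(3ku/\log^3n)$. There are at most $n$ choices of $x$. It remains to show that, given such a pair, each remaining step has at most $1+\lambda e^u$ possible values.

Let $p$ be the law of $Y=Y_I$, and let $p_z$ be the law of $Y+z$ for $z\in\mathbb Z$. Put
$$B(\delta)=\{z\in\mathbb Z:\|\sqrt p-\sqrt{p_z}\|_2\le\delta\}.$$
These sets depend only on the given pair, and $B(\delta)+B(\delta')\subseteq B(\delta+\delta')$.

Let $i\notin I$, $z=h_i$ and $\bar p=(p+p_z)/2$. The inequality $\mathrm{KL}(p\|q)\ge\|\sqrt p-\sqrt q\|_2^2$ gives
$$\beta\ge H(\bar p)-H(p)=\tfrac12\mathrm{KL}(p\|\bar p)+\tfrac12\mathrm{KL}(p_z\|\bar p)\ge\tfrac14\|\sqrt p-\sqrt{p_z}\|_2^2 .$$
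So $h_i\in B(2\sqrt\beta)$.

Take $\delta=1/\log n$. Then $B(\delta)\subset(-n,n)$, because $p$ and $p_z$ have disjoint supports for $|z|\ge n$. Let $Z$ be uniform on $B(\delta)$ and independent of $Y$. By Cauchy–Schwarz, $\frac12\|p-p_z\|_1\le\delta$ for $z\in B(\delta)$. Hence $Y+Z$ and $Y$ are within total variation distance $\delta$. They take values in a common set of at most $3n$ points. Fano's inequality, applied to an optimal coupling, gives
$$\log|B(\delta)|\le H(Y+Z)\le H(Y)+\log2+\delta\log(3n)\le u+3 .$$

Let $j=\lfloor\delta/(2\sqrt\beta)\rfloor\ge\sqrt k/(4\log^3n)$. The $j$-fold sumset of $B(2\sqrt\beta)$ lies in $B(\delta)$ and has more than $j(|B(2\sqrt\beta)|-1)$ elements. Therefore $|B(2\sqrt\beta)|\le1+e^{u+3}/j\le1+\lambda e^u$. ∎

### Upper bound

Counting only cubes with nonnegative steps gives
$$P\ge\binom{n+k}{k+1}\ge\binom{n-1+k}k.\tag{6.1}$$
If $k<\log^{10}n$, then $\log P\ge(k+1)\log\frac n{k+1}\ge(k+1)(D-O(\log\log n))$. The bound $t_{k,n}\le k+1$ from Lemma 5 then suffices.

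So assume that $k\ge\log^{10}n$. By (6.1), $\log P\gg\min(k,n)$, and in particular $\log P\ge\log^3n$. We claim that there is $u_*=D-O(\log\log n)$ with
$$\log\mathcal N(u)\le\Big(\frac u{u_*}+\frac{C_1}{\log^2n}\Big)\log P\qquad(u\ge0),\tag{6.2}$$
where $C_1$ is absolute. This is trivial for $u\ge u_*$. For $0\le u\le u_*$ we distinguish two cases.

*Case $k\le n$.* Define $u_*$ by $\lambda e^{u_*}=(n-1)/k$. By (6.1), $\log P\ge k\log(1+\frac{n-1}k)$. Therefore
$$\Psi(u_*)\le\log P+O(k/\log^2n),\qquad\Psi(0)=O(k/\log^2n).$$
Since $\Psi$ is convex and $k\ll\log P$, Lemma 7 gives (6.2).

*Case $k>n$.* Put $u_*=\frac12\log n-2\log\log n$. If $l=l(Q)\ge1$, Erdős's Littlewood–Offord theorem [E] gives $\max q_Q\le2^{-l}\binom l{\lfloor l/2\rfloor}\le l^{-1/2}$. Thus $H(Q)\ge\frac12\log l$, and $H(Q)\le u_*$ forces $l\le n/\log^4n$. Hence
$$\log\mathcal N(u_*)\le\log n+\frac{n\log(2nk)}{\log^4n}\ll\frac{n\log k}{\log^4n}.$$
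By (6.1), $\log P\ge(n-1)\log(1+k/n)\gg n\log k/\log n$. This proves (6.2).

Now put
$$T_0=\Big(\frac1{u_*}+\frac{2C_1}{\log^2n}\Big)\log P,\qquad T=T_0+\frac{\log P}{\log^2n}.$$
List the nonconstant cubes as $Q^{(1)},Q^{(2)},\dots$ in nondecreasing order of entropy. Each has entropy at least $\log2>\frac12$, so (6.2) gives $j\le e^{T_0H(Q^{(j)})}$. Consequently
$$\sum_je^{-TH(Q^{(j)})}\le2^{-\log P/\log^2n}\sum_{j\le P}\frac1j\le2^{-(\log P)^{1/3}}(1+\log P)\le1 .$$
By (2.2) and (2.3), every probability vector $\mu$ on $[n]$ satisfies
$$\Lambda_k(\mu^{T+2})\le\sum_x\mu(x)^2+v(\mu)\sum_je^{-TH(Q^{(j)})}\le1 .$$
Hence $t_{k,n}\le T+2\le(\log P)/(u_*-O(1))$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Constants now depend on $n$, and all cubes lie in $[n]$. Write $H=H_m$, $d=d_m$ and $K=2^m\binom km$. Let $b(j)=2^{-m}\binom mj$. We consider only $t\in[t_{k,n}-1,t_{k,n}]$. For such $t$, (1.2) gives
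$$Ke^{-tH}\asymp1,\qquad e^{td}\asymp k^\alpha,\qquad t\asymp\log k .$$

*Step 1: $0<\alpha<1$.* We have $d=\frac12\mathbb E\log(1+1/J)>0$, where $J-1\sim B(m-2,\frac12)$. For $m=2$ this gives $\alpha=2/3$. For $m\ge3$, use Jensen's inequality and $\mathbb E(1/J)=2(1-2^{1-m})/(m-1)$ to get
$$md\le\frac m2\log\frac{m+1}{m-1}\le\frac32\log2=H_2<H_m .$$

*Step 2: the value at the binomial law.* Let $V$ be the piecewise linear function on $[-\frac m2,\frac m2]$ with $V(j-\frac m2)=-\log b(j)$. It is even. It is convex, because its second differences are
$$\Delta(j)=\log\Big(1+\frac1j\Big)+\log\Big(1+\frac1{m-j}\Big)>0\qquad(1\le j\le m-1).$$
Let $\xi_0,\xi_1,\dots$ be independent and uniform on $\{\pm\frac12\}$. For $0\le s\le m$ with $s\equiv m\pmod2$, put $S_s=\xi_1+\dots+\xi_s$ and $W_s=\mathbb EV(S_s)$. Then $W_m=H$ and
$$W_{s+2}-W_s=\tfrac14\mathbb E\Delta(\tfrac m2+S_s)\qquad(s\le m-2).$$
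Since $\Delta$ is convex, these increments are nondecreasing in $s$. The last one equals $d$. Hence
$$W_{m-2}=H-d,\qquad W_s\ge H-\tfrac{m-s}2d .$$

For a cube $Q=(x,h)$, put $h_0=2x+\sum_{i\ge1}h_i-m$ and $s=\sum_{i\ge0}|h_i|$. Then $s=2\max_\omega|Q_\omega-\frac m2|$, so $l(Q)\le s\le m$ and $s\equiv m\pmod2$. Since $V$ is even,
$$-\log w_b(Q)=\mathbb EV\Big(\sum_{i\ge0}|h_i|\xi_i\Big)\ge W_s .$$
The inequality holds because, by Jensen's inequality, replacing $|h_i|\xi_i$ by a sum of $|h_i|$ independent copies of $\xi_i$ cannot increase the expectation.

The cubes with given $l$ and $s$ therefore contribute $O(k^{l-m+\alpha(m-s)/2})$ to $\Lambda_k(b^t)$. Since $\alpha<1$ and $l\le s$, this is $O(k^{-2})$ unless $l\ge m-1$ or $l=s=m-2$. The remaining cubes are as follows.

| Type | Number | $-\log w_b(Q)$ |
|---|---|---|
| $l=m$ | $2^m\binom km$ | $H$ |
| $l=m-1$, all nonzero steps $\pm1$ | $2^m\binom k{m-1}$ | $H$ |
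| $l=m-1$, one step $\pm2$ | $(m-1)2^{m-1}\binom k{m-1}$ | $H+d$ |
| $l=s=m-2$ | $2^{m-2}\binom k{m-2}$ | $H-d$ |

For the third row we used $\mathbb EV(S_{m-2}+2\xi_0)=W_{m-2}+2d$. Summing, we find
$$\Lambda_k(b^t)=2^m\binom{k+1}me^{-tH}\bigg(1+\binom m2\Big(\frac{e^{-td}}k+\frac{e^{td}}{2k^2}\Big)+O(k^{-2})\bigg).\tag{7.1}$$
In particular, the cubes with $l<m$ contribute $O(1/k)$ to $\Lambda_k(b^t)$.

*Step 3: the binomial law is almost optimal.* Let $t<t_{k,n}$. By (2.1) there is $\mu$ with $\Lambda_k(\mu^t)>1$. We first show that $\mu$ is close to $b$, following the case distinction in [BCK].

Since $P_{k,n}=O(k^m)$ and $t\asymp\log k$, there is a constant $\theta>0$ with $P_{k,n}\theta^{t/2-1}\le1$ for large $k$. If $\max\mu>1-\theta$, then $v(\mu)\le\theta$, and (2.3) gives $\Lambda_k(\mu^t)\le\sum\mu^2+v(\mu)\le1$. So $\max\mu\le1-\theta$, and the constant cubes contribute $o(1)$ to $\Lambda_k(\mu^t)$.

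By [BCK, Corollary 11], a cube in $[n]$ with $1\le l(Q)<m$ satisfies $H(Q)>l(Q)H/m$. Only finitely many laws $q_Q$ occur as $k$ varies. So by (2.2) these cubes also contribute $o(1)$.

The $K$ cubes with $l=m$ have $q_Q=b$. Therefore
$$Ke^{-tH}e^{-t\,\mathrm{KL}(b\|\mu)}\ge1-o(1).$$
Put $\delta=\|\mu-b\|_\infty$. Pinsker's inequality gives $\mathrm{KL}(b\|\mu)\ge2\delta^2$, so $t\delta^2=O(1)$. Also $w_\mu(Q)\le e^{O(\delta)}w_b(Q)$ for every $Q$. Treating the cubes with $l=m$ and $l<m$ separately, we obtain constants $c,C>0$ with
$$\Lambda_k(\mu^t)-\Lambda_k(b^t)\le-ct\delta^2+\frac Ck\big(e^{Ct\delta}-1\big).$$

If $t\delta\ge1$, the right side is at most $-c/t+k^{-1}e^{O(\sqrt{\log k})}$, which is negative for large $k$. If $t\delta<1$, it is at most $-ct\delta^2+O(t\delta/k)\le O(t/k^2)$. In both cases $\Lambda_k(b^t)\ge1-O(k^{-2}\log k)$. Letting $t\uparrow t_{k,n}$ and using (2.1), we conclude that
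$$\Lambda_k(b^{t_{k,n}})=1+O(k^{-2}\log k).$$

Comparing this with (7.1) first gives $Ht_{k,n}=\log\frac{(2k)^m}{m!}+O(1/k)$. Hence $e^{d\,t_{k,n}}=\rho_k(1+O(1/k))$. Substituting this back into (7.1) and taking logarithms proves Theorem 3. ∎

## References

[Ba] F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. 134 (1998); and *Optimal Young's inequality and its converse: a simple proof*, Geom. Funct. Anal. 8 (1998).

[Be] W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975).

[BCK] A. Beker, T. Crmarić and V. Kovač, *Sharp estimates for Gowers norms on discrete cubes*, arXiv:2409.12579.

[BH] K. J. Böröczky and D. Hug, *Isotropic measures, and stronger forms of the reverse isoperimetric inequality*, arXiv:1410.4697.

[BL] H. J. Brascamp and E. H. Lieb, *Best constants in Young's inequality, its converse, and its generalization to more than three functions*, Adv. Math. 20 (1976).

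[E] P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945).

[ET] T. Eisner and T. Tao, *Large values of the Gowers–Host–Kra seminorms*, J. Anal. Math. 117 (2012).

[H] G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977).

[HLP] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952, Chapter X.

[KR] V. Kovač and K. M. Rogers, *Estimates for $L^p$ variants of Gowers norms*, arXiv:2609.08916.

[KT] D. Kane and T. Tao, *A bound on partitioning clusters*, Electron. J. Combin. 24 (2017).

[KW] D. J. Kleitman and K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982).

[NV] H. Nguyen and V. Vu, *Optimal inverse Littlewood–Offord theorems*, Adv. Math. 226 (2011).

[S] X. Shao, *Additive energies of subsets of discrete cubes*, arXiv:2407.06944.

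[SS] X. Shao and Y.-C. Sun, *Higher additive energies on discrete cubes*, arXiv:2610.07490.
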